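\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\ZZ}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cS}{\mathcal S}
\newcommand{\Flog}{F_{\rm log}}
\newcommand{\eps}{\varepsilon}

\title{A complete classification of long-range nonstabilizerness\\ for string-net ground states on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We classify long-range nonstabilizerness (LRN) for all ground states of all string-net models on an $L\times L$ torus, and for every qudit dimension $q$. We study the largest fidelity with a stabilizer state that a local circuit of depth $\ell$ can reach, for $\ell$ up to a constant fraction of $L$. There are two cases. If all anyons are abelian and all topological spins are $q$-th roots of unity, this fidelity equals the stabilizer fidelity of the logical state exactly, once $\ell$ exceeds a constant. In every other model it is at most $\exp(-cL^2/\ell^2)$, with $c>0$ independent of $\ell$, and this scaling is optimal. On qubits, the only ground states without LRN are therefore the logical stabilizer states of stacks of toric codes. In particular, the double semion model has extensive LRN on qubits, although all of its braiding phases are $\pm1$. We also discuss consequences for low-energy states and for fault-tolerant state preparation.
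\end{abstract}

\section{Introduction}

Many topological phases have stabilizer ground states, which makes them easy to describe and to simulate. Whether a given state is a stabilizer state depends on the local basis. The part of its nonstabilizerness that survives all shallow local circuits is known as long-range nonstabilizerness (LRN), or long-range magic~\cite{white,spmagic,kgp,wei,parham}.

Korbany, Ellison, Stephen and Piroli~\cite{source} recently studied the LRN of encoded states on a torus through the mutual information between non-contractible regions. For the $\ZZ_2$ toric code (TC), their criterion detects every non-stabilizer ground state, recovering a classification obtained by Wei and Liu~\cite{wei} from the Bravyi--K\"onig theorem~\cite{bk}. For the doubled Fibonacci model it leaves some states undecided. Ref.~\cite{source} also raises the problem of classifying LRN in the $\ZZ_d$ TC for composite $d$.

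The strongest general result we know of is due to Zhang, Kim, Bao and Vijay~\cite{zhang}. They prove that LRN is extensive in non-abelian string-net models, and in abelian models with a mutual braiding phase that is not a $q$-th root of unity, where $q$ is the qudit dimension. The coefficient in their lower bound depends on the circuit depth $\ell$. They also show that a circuit of depth $\ell$ can reduce the nonstabilizerness to $O(L^2/\ell^2)$.

These works leave three questions. First, which phases contain a stabilizer state for a given $q$? The double semion model on qubits passes the braiding test of Ref.~\cite{zhang}. It is excluded for translation-invariant stabilizer codes~\cite{bombin,haah}, but its LRN is stated in Ref.~\cite{wei} only conditionally, and Ref.~\cite{hou} describes the extension beyond translation invariance as an expectation. Second, is $L^2/\ell^2$ the true scaling? Third, when a stabilizer realization exists, how much LRN does an encoded state have? The arguments of Refs.~\cite{source,wei} tolerate errors that vanish with the system size. Hou \emph{et al.}~\cite{hou} express the logical stabilizer entropy of the TC as an entanglement quantity, which is invariant under shallow circuits that preserve the code space. General circuits need not preserve it.

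In this work we answer all three questions. The phase is decided by the topological spins, the scaling $L^2/\ell^2$ is tight, and in a stabilizer phase shallow circuits cannot improve on the logical stabilizer fidelity at all. Our estimates do not involve the dimension of the regions considered. This allows us to treat depths linear in $L$ and any number of ancillas.

Sec.~\ref{sec:prelim} collects the definitions. In Sec.~\ref{sec:tools} we state the classification and develop two general tools. We apply them to abelian models in Sec.~\ref{sec:abelian} and to non-abelian models in Sec.~\ref{sec:nonabelian}. Consequences are discussed in Sec.~\ref{sec:disc}, and we conclude in Sec.~\ref{sec:outlook}. Three appendices contain the longer proofs.

\section{Preliminaries}\label{sec:prelim}

\subsection{Stabilizer states}

We consider qudits of any dimension $q\ge2$. A Pauli operator is a tensor product of powers of the clock and shift matrices, times an arbitrary phase. Two Pauli operators commute up to a $q$-th root of unity, and the $q$-th power of each is a scalar.

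A stabilizer group $\cS$ is a finite group of Pauli operators whose only scalar is $1$. It defines the projector $P_\cS=|\cS|^{-1}\sum_{g\in\cS}g$ and the stabilizer state $\sigma=P_\cS/\Tr P_\cS$, which may be mixed. We use the following standard facts, valid for all $q$ (see, e.g., Ref.~\cite{gheorghiu} for the formalism).
\begin{enumerate}
\item A state $\sigma$ is a stabilizer state if and only if $|\Tr\sigma Q|\in\{0,1\}$ for every Pauli operator $Q$.
\item The marginal of $\sigma$ on $X$ is the stabilizer state of the subgroup $\cS_X$ of elements supported in $X$.
\item If $\ket S$ is a pure stabilizer state and $\Gamma$ is a stabilizer group, then $P_\Gamma\ket S$ is a multiple of a stabilizer state. Its squared norm is either $1$ or at most $1/2$.
\end{enumerate}

\subsection{Long-range nonstabilizerness}

We work on a honeycomb lattice with $L\times L$ unit cells and periodic boundary conditions. Distances are measured in the maximum norm of the lattice coordinates, and $N_t(X)$ is the $t$-neighborhood of $X$. Each microscopic degree of freedom is embedded in finitely many qudits at its position. Any finite number of ancillas in the state $\ket0$ may be added at each position.

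A unitary $U$ has \emph{range} $\ell$ if conjugation by $U$ or $U^\dagger$ maps operators on $X$ to operators on $N_\ell(X)$, for every $X$. A local circuit of depth $D$ has range $O(D)$. We quantify LRN by
\begin{equation}
F_\ell(\psi)=\sup\,\bigl|\bra S U\bigl(\ket\psi\otimes\ket{0\cdots0}\bigr)\bigr|^2 ,
\end{equation}
where the supremum runs over the ancillas, the unitaries $U$ of range $\ell$, and the pure stabilizer states $\ket S$.

A family of states has short-range nonstabilizerness if circuits of polylogarithmic depth bring it to stabilizer states, up to a trace distance that decays faster than every power of $L$. Otherwise it has LRN. This is the definition of Refs.~\cite{kgp,source}, with ancillas allowed.

\subsection{The string-net models}\label{sec:sn}

A string-net model~\cite{lw,llb} is specified by a unitary fusion category. Its ground space is the common range of local commuting projectors $h$, which we call \emph{terms}. We include among them the on-site projectors that enforce the embedding and fix the ancillas. We write $\Pi$ for the product of all terms and $\Pi_X$ for the product of those supported in $X$. The anyons form a finite set $\cA$, with topological spins $\theta_a$, and the ground space has dimension $|\cA|$.

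These models have local topological order~\cite{qiu,jnpw}, in the following form.

\medskip\noindent\textbf{(H1)} There is a length $r$ such that all terms have diameter at most $r$ and, with $X^+=N_r(X)$,
\begin{equation}\label{eq:lto}
\Pi_{X^+}\,O\,\Pi_{X^+}=\langle O\rangle_0\,\Pi_{X^+}
\end{equation}
for every operator $O$ supported in a rectangle $X$ with sides at most $3L/4$. Here $\langle O\rangle_0$ is the ground-state expectation value.
\medskip

All ground states thus share a marginal $\rho_X$, and so does every state in the range of $\Pi_{X^+}$. We use two consequences repeatedly:
\begin{itemize}
\item If $E$ is supported in $X$, then $\|E\xi\|$ is the same for all unit vectors $\xi$ in the range of $\Pi_{X^+}$.
\item If the $X_i^+$ are disjoint, a state in the range of every $\Pi_{X_i^+}$ has marginal $\bigotimes_i\rho_{X_i}$ on $\bigcup_iX_i$.
\end{itemize}

Given $U$ of range $\ell$, we conjugate the entire model by $U$ and keep the same notation. Thus $\psi$ now denotes the rotated ground state, while Pauli operators and stabilizer states are \emph{not} rotated. Property (H1), and the properties of string operators used below, hold in the original model with a constant $r=r_0$. They hold in the rotated model with
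\begin{equation}
r=r_0+2\ell ,
\end{equation}
because conjugation enlarges supports by at most $\ell$ and ranges by at most $2\ell$. We always assume $r\le L/1000$. Constants, including those in $O(\cdot)$, depend only on the model and on $q$.

\section{LRN from local marginals}\label{sec:tools}

\subsection{Overview of the problem}

We call a model \emph{$q$-Pauli} if all of its anyons are abelian and
\begin{equation}
\theta_a^{\,q}=1\qquad\text{for all }a\in\cA .
\end{equation}
In an abelian model, the Wilson loops $\overline W_a^{\,x}$ and $\overline W_b^{\,y}$ around the two cycles act on the ground space as generalized Pauli operators. The $|\cA|^2$ products $\overline W_u=\overline W_a^{\,x}\,\overline W_b^{\,y}$, with $u=(a,b)$, form an orthogonal operator basis.

A ground state $\chi$ is a \emph{logical stabilizer state} if $|\bra\chi\overline W_u\ket\chi|\in\{0,1\}$ for all $u$. Equivalently, it is a joint eigenstate of a maximal commuting set of the $\overline W_u$. We define
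\begin{equation}
\Flog(\psi)=\max_\chi|\langle\chi|\psi\rangle|^2 ,
\end{equation}
with the maximum taken over these states. The minimum-entropy states of a cycle are an orthonormal basis of logical stabilizer states, so $\Flog\ge1/|\cA|$.

\begin{thm}\label{thm:main}
For every string-net model and every $q\ge2$ there are constants $c>0$ and $\ell_0$ such that the following holds for every ground state $\psi$ and all $1\le\ell\le cL$.
\begin{itemize}
\item[(a)] If the model is not $q$-Pauli, then $F_\ell(\psi)\le\exp(-cL^2/\ell^2)$.
\item[(b)] If the model is $q$-Pauli and $\ell\ge\ell_0$, then $F_\ell(\psi)=\Flog(\psi)$. This value is attained by a circuit of constant depth with a bounded number of ancillas per site.
\end{itemize}
\end{thm}

The scaling in (a) cannot be improved. As shown in Ref.~\cite{zhang}, entanglement renormalization~\cite{krv} at depth $\ell$ leaves only $O(L^2/\ell^2)$ nontrivial qudits, which gives $F_\ell\ge\exp(-O(L^2/\ell^2))$.

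The proof is organized around one quantity. For a rectangle $R$ in the rotated model, let
\begin{equation}
\eps(R)=\min_\sigma\tfrac12\|\rho_R-\sigma\|_1 ,
\end{equation}
where $\sigma$ runs over the pure and mixed stabilizer states on $R$. By fact 2, $\eps(R)$ cannot increase when $R$ shrinks. We show that the values of $\eps$ on separated rectangles combine to bound the global fidelity, and that a small $\eps(R)$ forces anyon strings in $R$ to be close to Pauli operators.

\subsection{Combining separated regions}

A stabilizer state can be entangled across the rectangles, and the stabilizer fidelity is not multiplicative in general~\cite{bravyi19}. The following weaker statement holds without any dependence on the dimension.

\begin{lem}\label{lem:mult}
Let $\xi$ be a unit vector with marginal $\bigotimes_i\rho_{R_i}$ on disjoint rectangles $R_1,\dots,R_m$. Every stabilizer state $\ket S$ satisfies
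\begin{equation}
|\langle S|\xi\rangle|^2\le\exp\Bigl(-\frac1{16q^2}\sum_{i=1}^m\eps(R_i)^2\Bigr).
\end{equation}
\end{lem}

The proof is in Appendix~\ref{app:mult}. The decomposition into patches follows Ref.~\cite{zhang}, which combines them using stabilizer measurements. We instead pass to canonical purifications and apply the stabilizer-testing argument of Gross, Nezami and Walter~\cite{gnw}.

\subsection{Pauli representatives of string operators}

Let $\gamma$ be a horizontal or vertical segment of length at most $0.6L$. Mark at most four points on it, including both endpoints, at mutual distances at least $40r$. A unitary $V$ is a \emph{string on $\gamma$} if it is supported in $N_r(\gamma)$ and $hV\Pi=V\Pi$ for every term $h$ that is not supported in $N_r(x)$ for some marked point $x$.

Put $R=N_{5r}(\gamma)$ and suppose that $\eps=\eps(R)\le1/20$. Let $\sigma$ be a closest stabilizer state on $R$, with group $\cS$. Since $|\langle Q\rangle_0-\Tr\sigma Q|\le1/10$, a Pauli operator $Q$ on $R$ satisfies
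\begin{equation}\label{eq:intrinsic}
Q\in\cS\text{ up to a phase}\quad\Longleftrightarrow\quad|\langle Q\rangle_0|>1/2 .
\end{equation}
For a marked point $x$, let $\Lambda^x_{s_x}$ be the joint spectral projectors of $\cS_{N_{5r}(x)}$. By Eq.~\eqref{eq:intrinsic}, this family depends only on $x$, and not on $\gamma$ or $\sigma$. We call $s=(s_x)_x$ the syndrome and write $\Lambda_s=\prod_x\Lambda^x_{s_x}$.

\begin{lem}\label{lem:string}
There are Pauli operators $Q_s$ supported in $N_r(\gamma)$ with the following property. For every string $V$ on $\gamma$ there are numbers $c_s$ such that, for all ground states $\psi$,
\begin{equation}\label{eq:string1}
\sum_s\|(\Lambda_sV-c_sQ_s)\psi\|^2\le16\eps .
\end{equation}
Set $p_s=\|\Lambda_sV\psi\|^2$ and $\widehat V_s=\Lambda_sV/\sqrt{p_s}$. After a $V$-dependent choice of the phases of the $Q_s$,
\begin{equation}\label{eq:string2}
\sum_{s:\,p_s>0}p_s\,\|(\widehat V_s-Q_s)\psi\|^2\le64\eps .
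\end{equation}
\end{lem}

\begin{proof}
We cover $N_{2r}(\gamma)$ by at most seven \emph{tiles}. These are the squares $N_{5r}(x)$ and at most three \emph{clean} tiles $N_{2r}(\gamma')$, where $\gamma'$ is a maximal subsegment at distance at least $5r$ from the marked points. Adjacent tiles overlap by $2r$, so each term supported in $N_{2r}(\gamma)$ lies in some tile.

We first claim that a Pauli operator $Q$ on $N_r(\gamma)$ that commutes with $\cS_Y$ for every tile $Y$ lies in $\cS$ up to a phase. Being a tensor product, $Q$ acts on marginals through its restriction $Q_Y$, and $Q_Y\sigma_YQ_Y^\dagger=\sigma_Y$. The marginal of $Q\psi$ on $Y$ is therefore within trace distance $2\eps$ of $\rho_Y$. Hence $Q\psi$ violates $\Pi_Y$ with probability at most $2\eps$. Eq.~\eqref{eq:lto} and a union bound over the tiles give
\[
|\langle Q\rangle_0|^2=\|\Pi_{N_{2r}(\gamma)}Q\psi\|^2\ge1-14\eps>1/4 ,
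\]
and the claim follows from Eq.~\eqref{eq:intrinsic}.

Let $P=P_\cS$, and let $P_{\rm cl}$ be the product of the $P_{\cS_Y}$ over the clean tiles. Expand $V$ in Pauli operators $Q$ on $N_r(\gamma)$. For each of them, $\Lambda_sP_{\rm cl}QP$ equals either $QP$ or $0$. If $Q$ and $Q'$ both survive for the same $s$, then $Q^\dagger Q'$ commutes with all the $\cS_Y$, so $Q'P\propto QP$ by the claim. Let $Q_s$ be any Pauli operator on $N_r(\gamma)$ that survives for $s$, or the identity if there is none. Then
\[
\Lambda_sP_{\rm cl}VP=c_sQ_sP,\qquad\sum_s|c_s|^2\le1 ,
\]
where the inequality follows from $\sum_s|c_s|^2P=PV^\dagger P_{\rm cl}VP$. Consequently,
\[
(\Lambda_sV-c_sQ_s)\psi=\Lambda_s(1-P_{\rm cl})V\psi+\Lambda_sP_{\rm cl}V(1-P)\psi-c_sQ_s(1-P)\psi .
\]
We have $\|(1-P)\psi\|^2\le\eps$. For a clean tile $Y$, the state $V\psi$ lies in the range of $\Pi_{Y^+}$ and so has marginal $\rho_Y$. Hence $\|(1-P_{\rm cl})V\psi\|^2\le3\eps$. The triangle inequality bounds the sum in Eq.~\eqref{eq:string1} by $(\sqrt3+2)^2\eps\le16\eps$.

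Finally, choose the phases so that $c_s\ge0$. Then $|\sqrt{p_s}-c_s|\le\|(\Lambda_sV-c_sQ_s)\psi\|$. Replacing $c_s$ by $\sqrt{p_s}$ thus at most doubles each error, which gives Eq.~\eqref{eq:string2}.
\end{proof}

\section{Abelian topological order}\label{sec:abelian}

\subsection{Stabilizer models and their string operators}

Ellison \emph{et al.}~\cite{pauli} constructed Pauli stabilizer models for all abelian string-net phases. We need a version of their construction with control over the qudit dimension, which we derive in Appendix~\ref{app:pauli}.

\begin{lem}\label{lem:model}
Suppose that a model is $q'$-Pauli. A constant-depth circuit with a bounded number of ancillas per site maps its ground space onto a stabilizer code on qudits of dimension $q'$, whose local terms satisfy (H1). For each anyon $a$ and lattice path $\gamma$, there is a Pauli operator $M_a(\gamma)$ of these qudits, supported next to $\gamma$, with the following properties.
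\begin{itemize}
\item[(i)] $M_a(\gamma)$ commutes with all terms away from the endpoints of $\gamma$. If $\gamma$ and $\gamma'$ start at the same point, then $M_a(\gamma')^\dagger M_a(\gamma)$ also commutes with the terms near that point.
\item[(ii)] Let three paths leave a vertex through its three edges and be otherwise disjoint. If their operators satisfy $M_jM_i=c_{ji}M_iM_j$, then $c_{21}c_{32}c_{13}=\theta_a^{\pm1}$.
\item[(iii)] If $\gamma'$ and $\gamma''$ have the same endpoints and together form a cycle of the torus, then $M_a(\gamma'')^\dagger M_a(\gamma')$ is, up to a phase, the Wilson loop of $a$. It commutes with all terms, and parallel loops act identically on the ground space up to a phase.
\end{itemize}
\end{lem}

Every abelian model is $q'$-Pauli for some $q'$. In this section we use the terms and strings of Lemma~\ref{lem:model}, transported back to the string-net model and then rotated by $U$. The constant-depth circuit is absorbed into $r_0$. The rotated operators $M_a(\gamma)$ have range at most $r$.

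When $q'\ne q$, we embed each $q'$-dimensional qudit in qudits of dimension $q$ and extend the single-site factors of $M_a$ by the identity. The commutation relations between strings then hold on the embedded subspace, which contains every vector to which we apply them.

\subsection{LRN from topological spins}

The relation in (ii) is the T-junction process of Levin and Wen~\cite{lw03}. If the strings are Pauli operators of dimension $q$, it implies $\theta_a^q=1$, as noted for qubits in Ref.~\cite{hou}. Its independence of the choice of strings in stabilizer models is studied in Ref.~\cite{chirality}. We show that the constraint survives arbitrary rotations and constant errors.

\begin{lem}\label{lem:spin}
In an abelian model, every square $R$ of side $130r$ and every anyon $a$ satisfy
\begin{equation}
\eps(R)\ge\frac1{84^2}\min_{w^q=1}|\theta_a-w|^2 .
\end{equation}
\end{lem}

\begin{proof}
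We may assume $\eps=\eps(R)\le1/20$. From the center $o$ of $R$, draw four segments $\gamma_0,\dots,\gamma_3$ of length $40r$ in the four axis directions, with far endpoints $x_0,\dots,x_3$. Let $M_j$ be the string of $a$ along a lattice path following $\gamma_j$, chosen so that (ii) applies to $j=1,2,3$. We apply Lemma~\ref{lem:string} to these three strings, with projectors $\Lambda^o$ at $o$ and $\Lambda^j$ at $x_j$.

\emph{Choice of syndromes.} The operators $M_j^\dagger\Lambda^oM_j$ and $M_j^\dagger\Lambda^jM_j$ are supported in $N_{6r}(o)$ and $N_{6r}(x_j)$. By (H1), the two syndromes of $M_j\psi$ are independent. The distribution $p_o$ at $o$ is the same for all $j$. Indeed, by (i) the state $M_j^\dagger M_i\psi$ satisfies all terms near $o$, and evaluating $M_j^\dagger\Lambda^oM_j$ in it gives
\[
\langle M_j^\dagger\Lambda^oM_j\rangle_0=\langle M_i^\dagger\Lambda^oM_i\rangle_0 .
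\]
Let $p_j$ be the distribution at $x_j$, and draw four syndromes independently from $p_o,p_1,p_2,p_3$. Adding Eq.~\eqref{eq:string2} for the three strings shows that some choice satisfies
\begin{equation}\label{eq:legs}
\|(\widehat M_j-Q_j)\psi\|\le\delta:=\sqrt{192\eps},\qquad
\widehat M_j=\frac{\Lambda^o\Lambda^jM_j}{\sqrt{p_op_j}},\qquad j=1,2,3,
\end{equation}
with Pauli operators $Q_j$. We fix this choice and suppress the syndrome labels.

\emph{The exchange.} Define $\xi_i=\Lambda^iM_iM_0^\dagger\psi/\sqrt{p_i}$. This is a unit vector, because $M_0^\dagger$ commutes with $\Lambda^i$, and with $M_i$ up to a phase. It violates terms only near $x_i$ and $x_0$. For $j\ne i$ it therefore lies in the range of $\Pi_{N_{6r}(\gamma_j)}$, so (H1) and Eq.~\eqref{eq:legs} give $\|(\widehat M_j-Q_j)\xi_i\|\le\delta$. Since $M_j$ commutes with $\Lambda^i$, we also have the exact relation
\[
\widehat M_j\xi_i=\frac{\Lambda^o\Lambda^i\Lambda^j\,M_jM_iM_0^\dagger\psi}{\sqrt{p_op_ip_j}}=c_{ji}\,\widehat M_i\xi_j .
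\]
Hence $\|Q_j\xi_i-c_{ji}Q_i\xi_j\|\le2\delta$.

Write $Q_jQ_i=w_{ji}Q_iQ_j$, where $w_{ji}^q=1$, and put $\eta_i=Q_i^\dagger\xi_i$. The last inequality becomes $\|\eta_i-(c_{ji}/w_{ji})\eta_j\|\le2\delta$. Going around the cycle $1\to2\to3\to1$ yields
\[
|c_{21}c_{32}c_{13}-w_{21}w_{32}w_{13}|\le6\delta\le84\sqrt\eps .
\]
The lemma now follows from (ii).
\end{proof}

For the double semion model the spins are $1,i,-i,1$. The bound is therefore positive unless $4$ divides $q$.

\subsection{Classification of the encoded states}\label{sec:encoded}

We now assume that the model is $q$-Pauli and turn to Theorem~\ref{thm:main}(b). One inequality follows from Lemma~\ref{lem:model} with $q'=q$. After the constant-depth circuit, the code stabilizers and the Wilson loops are all Pauli operators. Each logical stabilizer state is then a physical stabilizer state, so $F_\ell\ge\Flog$ for $\ell\ge\ell_0$.

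For the converse we need Pauli representatives of the Wilson loops in an arbitrary rotated model.

\begin{lem}\label{lem:loop}
Split a horizontal or vertical cycle $\gamma$ into two halves $\gamma'$ and $\gamma''$. Suppose that $\eps(N_{5r}(\gamma'))$ and $\eps(N_{5r}(\gamma''))$ are at most $\eps\le1/20$. For each Wilson loop $W$ on $\gamma$ there is a Pauli operator $Z$ on $N_r(\gamma)$ with $\|(Z-W)\Pi\|\le16\sqrt\eps$.
\end{lem}

\begin{proof}
Choose the phases of the two open strings so that $M'=M''W$. They have the same marked points, and hence the same projectors $\Lambda_s$. They also have the same probabilities $p_s$, by (H1) and because $W\psi$ is a ground state. By Eq.~\eqref{eq:string2} and (H1), some syndrome satisfies
\[
\|(\widehat M'_s-Q'_s)\Pi\|^2+\|(\widehat M''_s-Q''_s)\Pi\|^2\le128\eps .
\]
Since $\widehat M'_s=\widehat M''_sW$ and $W$ commutes with $\Pi$, it follows that $\|(Q'_s-Q''_sW)\Pi\|\le16\sqrt\eps$. Take $Z=Q_s''^{\dagger}Q'_s$.
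\end{proof}

The next lemma, proved in Appendix~\ref{app:rigid}, turns these approximations into an exact inequality. Let $\delta$ be the error of the Pauli representatives. A nonzero $\delta$ lowers the overlap by an amount of order $\delta^2$, because part of the state leaves the stabilizer code that they define. With three parallel representatives, the logical state can change only at order $\delta^3$. The loss therefore exceeds the gain.

\begin{lem}\label{lem:rigid}
There is a constant $\delta_0>0$ with the following property. Take three horizontal and three vertical cycles, with parallel cycles at distance at least $20r$. Suppose that every Wilson loop $W$ on each of these cycles $\gamma$ has a Pauli operator $Z$ on $N_r(\gamma)$ with $\|(Z-W)\Pi\|\le\delta_0$. Then $|\langle S|\psi\rangle|^2\le\Flog(\psi)$ for every stabilizer state $\ket S$ and every ground state $\psi$.
\end{lem}

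\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Fix $U$ and the ancillas. If every stabilizer state has fidelity less than $1/|\cA|$ with $\psi$, there is nothing to prove.

Otherwise, take $m=\lfloor L/20r\rfloor$ horizontal cycles at spacing $20r$, and split each one into a left and a right half. Let $\eps_i'$ and $\eps_i''$ be the values of $\eps$ on the $5r$-neighborhoods of the halves. Applying Lemma~\ref{lem:mult} to the left halves and to the right halves separately, we obtain
\[
\sum_{i=1}^m\bigl(\eps_i'^2+\eps_i''^2\bigr)\le32q^2\ln|\cA| .
\]
At least three cycles thus have $\eps_i'^2+\eps_i''^2\le32q^2\ln|\cA|/(m-2)$. The same holds for vertical cycles. If $c$ is small enough, $m$ is so large that Lemma~\ref{lem:loop} provides the hypothesis of Lemma~\ref{lem:rigid}. Hence $F_\ell(\psi)\le\Flog(\psi)$.
\end{proof}

\section{Non-abelian topological order}\label{sec:nonabelian}

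\subsection{LRN from fusion spaces}

That fusion spaces obstruct stabilizer realizations is the central idea of Ref.~\cite{zhang}. Lemma~\ref{lem:string} makes this obstruction independent of the depth.

We use the standard description of string-net excitations~\cite{lw,kkr,kirillov}. The states with anyons $a_1,\dots,a_k$ at separated points, created from the vacuum inside a disk, form the tensor product of the fusion space $\operatorname{Hom}(1,a_1\otimes\cdots\otimes a_k)$ with an internal space at each point. An operator on disjoint, separated disks around the points has matrix elements that are proportional to the identity on the fusion space.

If $a$ is non-abelian, the fusion space of $a,\bar a,a,\bar a$ has dimension $\sum_b(N_{a\bar a}^b)^2\ge2$. Choosing two orthonormal fusion states, with the same internal states, gives the following property.

\medskip\noindent\textbf{(H2)} On a segment with four marked points at spacing $40r$, there are strings $V_0,V_1$ and a linear functional $f$ such that
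\begin{equation}
\bra\psi V_i^\dagger OV_j\ket\psi=\delta_{ij}f(O)
\end{equation}
for every operator $O$ supported in $\bigcup_xN_{5r}(x)$.
\medskip

The usual operators that create these states are supported in a thin rectangle around the segment, but they are not unitary. By (H1), the normalized states that they create agree with $\psi$ outside a slightly larger rectangle. Uhlmann's theorem then supplies the unitaries $V_i$, and by (H1) the same unitaries work for all ground states.

\begin{lem}\label{lem:nonab}
In a non-abelian model, every square $R$ of side $130r$ has $\eps(R)\ge1/32$.
\end{lem}

\begin{proof}
The square contains the $5r$-neighborhood of the segment in (H2). We may assume $\eps=\eps(R)\le1/20$. By (H2), the vectors $\Lambda_sV_0\psi$ and $\Lambda_sV_1\psi$ are orthogonal and have the same squared norm $p_s$. By Bessel's inequality, their squared distances from any one line sum to at least $p_s$. Lemma~\ref{lem:string} approximates both by multiples of the same vector $Q_s\psi$. Summing over $s$ gives $1\le32\eps$.
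\end{proof}

\subsection{Completion of the classification}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Suppose that the model is not $q$-Pauli. By Lemma~\ref{lem:spin} or Lemma~\ref{lem:nonab}, there is a constant $\eps_0>0$ such that $\eps(R)\ge\eps_0$ for every square of side $130r$. It does not depend on $U$, $\ell$ or the ancillas. The torus contains $m=\lfloor L/140r\rfloor^2$ such squares with disjoint $r$-neighborhoods. Lemma~\ref{lem:mult} gives
\[
F_\ell(\psi)\le\exp\bigl(-\eps_0^2m/16q^2\bigr),
\]
and the claim follows from $r\le(r_0+2)\ell$.
\end{proof}

\begin{cor}\label{cor:class}
A family of ground states $\psi_L$ has short-range nonstabilizerness if and only if the model is $q$-Pauli and $1-\Flog(\psi_L)$ decays faster than every power of $L$. For a fixed logical state, this means that the model is $q$-Pauli and the state is a logical stabilizer state.
\end{cor}

\begin{proof}
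The smallest trace distance from a stabilizer state at range $\ell$ is $\sqrt{1-F_\ell}$. Apply Theorem~\ref{thm:main} with polylogarithmic $\ell$.
\end{proof}

\section{Discussions}\label{sec:disc}

The following table gives the outcome for some familiar models.
\begin{center}
\begin{tabular}{l|c|c}
Model & $F_\ell=\Flog$ & $F_\ell=e^{-\Theta(L^2/\ell^2)}$\\\hline
$\ZZ_d$ toric code & $d\mid q$ & $d\nmid q$\\
Double semion & $4\mid q$ & $4\nmid q$\\
Doubled Fibonacci & never & all $q$
\end{tabular}
\end{center}
The first row settles the question of Ref.~\cite{source} about composite $d$, although by a method other than the mutual information. The last row includes the states that are left undecided there; that they have LRN was first proved in Ref.~\cite{zhang}. For $q=2$, the $q$-Pauli models are exactly the stacks of $\ZZ_2$ toric codes (Appendix~\ref{app:pauli}). In general, the smallest admissible qudit dimension of a nontrivial abelian model is the order of its modular $T$ matrix.

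Theorem~\ref{thm:main}(b) also limits fault-tolerant state preparation. Let $\chi$ be a logical stabilizer state of a $q$-Pauli model and let $\psi$ be any ground state. Every unitary $U$ of range at most $cL-\ell_0$ satisfies $|\bra\psi U\ket\chi|^2\le\Flog(\psi)$, whether or not it preserves the code space. For an encoded $T$ state of the TC, the optimal fidelity is thus exactly $\cos^2(\pi/8)$, and a logical stabilizer state already attains it.

Part (a) extends to excited states. Ref.~\cite{zhang} proves a low-energy bound with a depth-dependent coefficient for non-abelian models. The following bound is uniform in the depth and covers every model that is not $q$-Pauli.

\begin{cor}
If the model is not $q$-Pauli, there is $c>0$ such that the following holds for $1\le\ell\le cL$. Measure all terms of the model, including those fixing the ancillas, in a state $U^\dagger\ket S$, where $U$ has range $\ell$ and $\ket S$ is a stabilizer state. The probability of finding at most $cL^2/\ell^2$ violations is at most $\exp(-cL^2/\ell^2)$.
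\end{cor}

\begin{proof}
Work in the rotated model with the $m$ squares $R_i$ above, and put $\kappa=\eps_0^2/16q^2$. For a set $T$ of squares, apply Lemma~\ref{lem:mult} to the normalized projection of $\ket S$ by $\prod_{i\in T}\Pi_{R_i^+}$. This gives $\bra S\prod_{i\in T}\Pi_{R_i^+}\ket S\le e^{-\kappa|T|}$. If at most $k$ terms are violated, at least $m-k$ of the regions $R_i^+$ contain no violation. The probability is therefore at most $\binom mke^{-\kappa(m-k)}$. This is at most $e^{-\kappa m/2}$ when $k/m$ is below a constant.
\end{proof}

\section{Conclusions and Outlook}\label{sec:outlook}

We have determined the LRN of every string-net ground state on the torus, for every qudit dimension and up to linear depth. When the anyons are abelian with spins that are $q$-th roots of unity, it is exactly the nonstabilizerness of the logical state, as measured by the stabilizer fidelity. Otherwise it is of order $L^2/\ell^2$ throughout the ground space.

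The proof of the second statement uses only disks, so it also applies on other surfaces that contain order $L^2/\ell^2$ separated patches of the regular lattice. We have proved the exact formula only on the torus, and only for geometrically local unitaries. Extensions to higher genus, to all-to-all circuits~\cite{parham,li}, and to higher dimensions remain open. In three dimensions the formula must change, since some stabilizer codes there have transversal non-Clifford gates.

\appendix

\section{Proof of Lemma~\ref{lem:mult}}\label{app:mult}

For a pure state $\varphi$ in a qudit space of dimension $D$, define
\[
\Xi(\varphi)=\frac1D\sum_Q|\bra\varphi Q\ket\varphi|^4 ,
\]
where $Q$ runs over the Pauli operators modulo phases. This is the quantity behind the stabilizer R\'enyi entropy~\cite{sre}, and it is multiplicative under tensor products. Let $F(\varphi)$ be the largest fidelity of $\varphi$ with a pure stabilizer state. We first show, following Ref.~\cite{gnw}, that
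\begin{equation}\label{eq:test}
F(\varphi)^4\le\Xi(\varphi)\le1-\frac{1-F(\varphi)}{2q^2}.
\end{equation}
The first inequality follows from $|\langle S|\varphi\rangle|^2=D^{-1}\sum_{g\in\cS}\bra\varphi g\ket\varphi$ and the power-mean inequality, since $|\cS|=D$.

For the second, consider the probability distribution $\mu(Q)=|\bra\varphi Q\ket\varphi|^2/D$. Let $\mathcal M$ be the set of $Q$ with $|\bra\varphi Q\ket\varphi|^2>1-1/(2q^2)$. Markov's inequality gives $\mu(\mathcal M)\ge1-2q^2(1-\Xi)$.

With suitable phases, each $Q\in\mathcal M$ satisfies $\|(Q-1)\varphi\|<1/q$. Any two elements then satisfy $\|[Q,Q']\varphi\|<4/q\le|1-e^{2\pi i/q}|$, so they commute. Extend $\mathcal M$ to a maximal commuting subgroup $\mathcal M'$. Its joint eigenbasis consists of stabilizer states. If $\pi_k$ are the probabilities of $\varphi$ in this basis, Parseval's identity gives
\[
\mu(\mathcal M)\le\mu(\mathcal M')=\sum_k\pi_k^2\le F(\varphi).
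\]
This proves Eq.~\eqref{eq:test}.

Now let $\rho=\bigotimes_i\rho_{R_i}$, and let $\sigma$ be the marginal of $\ket S$ on $\bigcup_iR_i$. Write $\ket{\sqrt\rho}=(\sqrt\rho\otimes1)\sum_j\ket{jj}$ for the canonical purification. Monotonicity of the fidelity, and H\"older's inequality applied to $\rho^{1/4}(\rho^{1/4}\sigma^{1/4})\sigma^{1/4}$, give
\[
|\langle S|\xi\rangle|^2\le\|\sqrt\rho\sqrt\sigma\|_1^2\le\Tr\sqrt\rho\sqrt\sigma=\langle\sqrt\sigma|\sqrt\rho\rangle .
\]
By fact 3, $\ket{\sqrt\sigma}$ is a stabilizer state. The right-hand side is therefore at most
\[
F(\ket{\sqrt\rho})^{1/2}\le\prod_i\Xi(\ket{\sqrt{\rho_{R_i}}})^{1/8}.
\]
Marginals of stabilizer states are stabilizer states, so $\eps(R_i)^2\le1-F(\ket{\sqrt{\rho_{R_i}}})$. Eq.~\eqref{eq:test} then gives $\Xi(\ket{\sqrt{\rho_{R_i}}})\le\exp(-\eps(R_i)^2/2q^2)$, which completes the proof.\qed

\section{Proof of Lemma~\ref{lem:model}}\label{app:pauli}

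We write $e(t)=e^{2\pi it}$.

\emph{Input data.} Every string type is a summand of the image of some anyon under the forgetful functor. If all anyons are abelian, the string types are therefore invertible and form an abelian group $G=\bigoplus_{i=1}^n\ZZ_{N_i}$. The $F$-symbol is then a $3$-cocycle $\alpha$ of $G$.

We use the known classification of the cocycles that give only abelian anyons~\cite{dwp,gmn,pauli}. Up to a coboundary,
\begin{equation}
\alpha(a,b,c)=e\bigl(\beta([a],[b]+[c]-[b+c])\bigr),\qquad
\beta(x,y)=\sum_{i\le j}\frac{n_{ij}x_iy_j}{N_iN_j},
\end{equation}
where the $n_{ij}$ are integers and $[a]$ is the representative with $0\le[a]_i<N_i$. A coboundary changes the ground states only by diagonal phases at the vertices, that is, by a constant-depth circuit. Each anyon is represented by a flux $x\in\ZZ^n$ and a charge $\nu\in\operatorname{Hom}(G,\mathbb Q/\ZZ)$, and has spin $e(\beta(x,x)+\nu(x))$.

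Impose $\theta^{q'}=1$. Varying $\nu$ shows that $N_i\mid q'$. Taking $x$ to be a unit vector, or a sum of two, shows that $q'n_{ij}/N_iN_j\in\ZZ$. Hence $\beta$ descends to a bilinear form on $\widetilde G=\ZZ_{q'}^n$ with values in $\frac1{q'}\ZZ/\ZZ$. It vanishes on $K\times K$, where $K=\ker(\widetilde G\to G)$. For $q'=2$, all $N_i$ equal $2$ and all $n_{ij}$ are even, so $\alpha$ is trivial and the model is a stack of toric codes.

\emph{The code.} Use the triangulation dual to the honeycomb lattice, with a branching structure, coboundary $d$ and cup product $\cup$. Place $n$ qudits of dimension $q'$ on each edge, so that basis states are $\widetilde G$-valued $1$-cochains $f$. Define the Pauli operators
\begin{equation}
A_u\ket f=e\Bigl(-\!\int\!\beta(u\cup f)\Bigr)\ket{f+u},\qquad
B_\lambda\ket f=e\Bigl(-\!\int\!\beta(f\cup\lambda)\Bigr)\ket{f+\lambda},
\end{equation}
for $1$-cochains $u$ with values in $\widetilde G$ and $\lambda$ with values in $K$. The code is defined by three sets of constraints:
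\begin{itemize}
\item $df\in K$ on each triangle, which is imposed by the Pauli operators $e(\nu(df))$;
\item $B_\lambda=1$ for $\lambda$ supported on one edge;
\item $A_{dg}=1$ for $g\in\widetilde G$ supported on one vertex.
\end{itemize}
Direct substitution shows that $A_u$ and $B_\lambda$ always commute. Moreover, $B_\lambda B_{\lambda'}=B_{\lambda+\lambda'}$ because $\beta(K,K)=0$, and $A_{dg}A_{dg'}=A_{d(g+g')}$ because $\int\beta(dg\cup dg')=0$. Both kinds of shift preserve $df$ modulo $K$. Group averages therefore give local commuting projectors.

\emph{Equivalence with the string-net model.} On each edge write $f=[a]+\lambda$, with $a\in G$ and $\lambda\in K$. Apply the constant-depth circuit
\[
\ket f\mapsto e\Bigl(\int\beta([a]\cup\lambda)\Bigr)\ket a\ket\lambda .
\]
The $B_\lambda$ become plain shifts of the second register, so their constraints put that register in a product state. The first constraint becomes the branching rule $da=0$.

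For $g$ supported on one vertex, write $[a+dg]=[a]+dg+\lambda$. The last constraint then reads, for the remaining wave function $\Psi$,
\begin{equation}\label{eq:plaq}
\Psi(a+dg)=e\Bigl(\int\beta(g\cup d[a])-\beta\bigl(([a]+dg)\cup\lambda\bigr)\Bigr)\Psi(a).
\end{equation}
The string-net plaquette operator has as its amplitude the product of $\alpha^{\pm1}$ over the tetrahedra of the ``tent'' built above this vertex~\cite{hww}. This product is $e(\int_{\rm tent}\beta(\Phi\cup d\Phi))$, where $\Phi$ is the edgewise representative of the flat connection on the tent.

Write $\Phi=\Phi_0+d\hat g+\hat\lambda$. Here $\Phi_0$ is the pullback of $[a]$, while $\hat g$ and the $K$-valued cochain $\hat\lambda$ vanish on the bottom of the tent and equal $g$ and $\lambda$ on its top. Since $d\Phi_0$ takes values in $K$,
\[
\beta(\Phi\cup d\Phi)=\beta(\Phi_0\cup d\Phi_0)+d\bigl[\beta(\hat g\cup d\Phi_0)-\beta((\Phi_0+d\hat g)\cup\hat\lambda)\bigr].
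\]
The first term vanishes, being a $3$-cochain pulled back from a surface. By Stokes' theorem, the second gives the phase in Eq.~\eqref{eq:plaq}. The opposite orientation convention only replaces $\beta$ by $-\beta$.

The code is thus the string-net ground space tensored with a product state. The identification holds constraint by constraint, given the neighboring constraints, so (H1) carries over with a larger constant $r_0$.

\emph{Strings.} Let $v$ be the integer $1$-cochain that records the signed crossings of a honeycomb path $\gamma$. Its coboundary is supported on the two triangles at the ends of $\gamma$. For an anyon $a=(x,\nu)$, the string operator is
\begin{equation}
M_a(v)\ket f=e\Bigl(-\!\int\! v\cup\bigl(\beta(x,f)+\nu(f)\bigr)\Bigr)\ket{f+xv}.
\end{equation}
With $k(a,a')=\beta(x,x')+\nu(x')$, substitution gives $M_a(v')^\dagger M_a(v)\propto M_a(v-v')$ and
\begin{equation}\label{eq:comm}
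M_a(v)M_{a'}(v')=e\Bigl(k(a',a)\!\int\! v'\cup v-k(a,a')\!\int\! v\cup v'\Bigr)M_{a'}(v')M_a(v).
\end{equation}
The operator $M_a(v)$ commutes with all $B_\lambda$. It commutes with the other constraints wherever $dv=0$; for $A_{dg}$ this follows from Eq.~\eqref{eq:comm} and integration by parts. This proves (i).

For (ii), the three paths share only one triangle $[012]$. Among the integrals $\int v_i\cup v_j$ with $i\ne j$, exactly one is nonzero. It pairs the paths crossing the edges $[01]$ and $[12]$, and it equals $\pm1$. Since $e(k(a,a))=\theta_a$, Eq.~\eqref{eq:comm} gives (ii).

For closed paths, $M_a(v)$ is the Wilson loop of $a$ and commutes with all terms. Eq.~\eqref{eq:comm} gives the mutual braiding phase $e(k(a,a')+k(a',a))$ for each crossing. Parallel loops differ by a coboundary $v=dt$, and $M_a(dt)$ acts as $1$ on the code. This proves (iii).\qed

\section{Proof of Lemma~\ref{lem:rigid}}\label{app:rigid}

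The braiding phases $\theta_{a+b}/\theta_a\theta_b$ are $q$-th roots of unity. Since the braiding is nondegenerate, $qa=0$ for all $a\in\cA$.

For each direction, let $W_a^{(i)}$, $i=1,2,3$, be the loops on the three cycles. We choose their phases so that they all act on the ground space as $\overline W_a$, with $a\mapsto\overline W_a$ a representation of $\cA$. Let $Z_a^{(i)}$ be the Pauli representatives, with the corresponding phases.

Because the $W$'s preserve the ground space, a word of length $n$ in the $Z$'s and their inverses differs on that space from the same word in the $W$'s by at most $n$ times the largest error. In particular, the scalar $(Z_a^{(i)})^q$ is within $q\delta_0$ of $1$. A change of phase of size $O(\delta_0)$ makes it equal to $1$. After this change, set
\[
\delta=\max\|(Z_a^{(i)}-W_a^{(i)})\Pi\|=O(\delta_0),
\]
where the maximum is over $a$, $i$ and both directions. We take $\delta_0$ sufficiently small throughout.

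\emph{Step 1: an exact logical algebra.} The commutation phases of the $Z$'s and those of the $\overline W$'s are $q$-th roots of unity and differ by at most $4\delta$. They are therefore equal.

Let $\Gamma$ be generated by $Z_a^{(i)\dagger}Z_a^{(1)}$ and $Z_a^{(1)}Z_b^{(1)}Z_{a+b}^{(1)\dagger}$, in both directions. These generators commute with all the $Z$'s and have $q$-th power $1$. Each $g\in\Gamma$ is thus a word of bounded length, with $g^q=1$ and $\|(g-1)\Pi\|=O(\delta)$. It follows that $\Gamma$ contains no nontrivial scalar. Its projector $P=P_\Gamma$ commutes with all the $Z$'s, and
\[
\zeta:=\|(1-P)\Pi\|=O(\delta).
\]
On the range of $P$, the operator $Z_a^{(i)}$ does not depend on $i$. The products $Z_u=Z_a^xZ_b^y$ obey there the same multiplication table as the $\overline W_u$.

\emph{Step 2: the optimal stabilizer state.} Let $\ket S$ maximize $|\langle S|\psi\rangle|$ over the finitely many stabilizer states. We may assume $|\langle S|\psi\rangle|^2\ge1/|\cA|$. If $P\ket S\ne\ket S$, then by fact 3 the normalized projection of $\ket S$ is a stabilizer state whose overlap with $\psi$ is at least $\sqrt2\,(|\langle S|\psi\rangle|-\zeta)$. This exceeds $|\langle S|\psi\rangle|$, a contradiction. Hence $P\ket S=\ket S$, and
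\[
\langle S|\psi\rangle=\bra SJ\ket\psi,\qquad J=P\Pi .
\]

\emph{Step 3: $J$ intertwines the logical operators to third order.} Fix a direction and an anyon $a$, and put $E_i=Z_a^{(i)}-W_a^{(i)}$. For maps $Y$ from the ground space to the range of $P$, define $\mathcal D(Y)=Z_aY-Y\overline W_a$. Each application of $\mathcal D$ can be carried out on a different cycle, and operators on different parallel cycles commute. Thus
\[
\mathcal D(J)=PE_1\Pi,\qquad\mathcal D^3(J)=PE_3E_2E_1\Pi .
\]
If no term meets the supports of both $O$ and $O'$, then $\Pi O\Pi O'\Pi=\Pi OO'\Pi$, because each term in the middle projector commutes with $O$ or with $O'$. Applying this to the operators $E_i^\dagger E_i$ gives $\|E_3E_2E_1\Pi\|\le\delta^3$.

The map $\mathcal R(Y)=Z_aY\overline W_a^{\dagger}$ preserves the operator norm and satisfies $\mathcal R^q=1$. Also, $\mathcal D^k(Y)=(\mathcal R-1)^k(Y)\,\overline W_a^{\,k}$. By interpolation, there is a polynomial $t$, depending only on $q$, with $z-1=t(z)(z-1)^3$ at all $q$-th roots of unity. Therefore
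\begin{equation}\label{eq:third}
\|\mathcal D(J)\|=O(\|\mathcal D^3(J)\|)=O(\delta^3).
\end{equation}

Now average over the logical group:
\[
J_0=|\cA|^{-2}\sum_uZ_uJ\,\overline W_u^{\dagger}.
\]
By Eq.~\eqref{eq:third}, $\|J-J_0\|=O(\delta^3)$. Moreover, $Z_uJ_0=J_0\overline W_u$ exactly. Since the $\overline W_u$ act irreducibly, $J_0=\tau T$, where $\tau=1-O(\delta)$ is positive and $T$ is an isometry with $Z_uT=T\overline W_u$.

\emph{Step 4: the logical overlap.} The assignment $\overline W_u\mapsto Z_uP$ extends to a representation $\pi$ of the logical matrix algebra. Define a logical density matrix by $\Tr(\sigma O)=\bra S\pi(O)\ket S$. Each $Z_u$ is a Pauli operator, so $|\Tr\sigma\overline W_u|\in\{0,1\}$ for all $u$. Thus $\sigma$ is a normalized projector onto a joint eigenspace of commuting $\overline W_u$, and hence a mixture of logical stabilizer states. The projector $\pi(\ket\psi\bra\psi)$ fixes $T\psi$, so
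\begin{equation}\label{eq:logical}
|\bra ST\ket\psi|^2\le\bra S\pi(\ket\psi\bra\psi)\ket S=\bra\psi\sigma\ket\psi\le\Flog(\psi).
\end{equation}

\emph{Step 5: the loss is of second order.} Take the pair $Z,W$ that attains $\delta$. Then
\[
(Z-W)\Pi=\mathcal D(J)+Z(1-P)\Pi-(1-P)\Pi W ,
\]
so $\delta\le O(\delta^3)+2\zeta$, and hence $\zeta\ge\delta/3$. Choose a ground state $\chi$ with $\|(1-P)\chi\|=\zeta$. Then
\[
\tau=\|J_0\chi\|\le\sqrt{1-\zeta^2}+O(\delta^3)\le1-\frac{\delta^2}{18}+O(\delta^3).
\]
Combining this with Steps 2 and 3 and Eq.~\eqref{eq:logical}, we obtain
\[
|\langle S|\psi\rangle|\le\Bigl(1-\frac{\delta^2}{18}\Bigr)\sqrt{\Flog(\psi)}+O(\delta^3).
\]
Since $\Flog\ge1/|\cA|$, the right-hand side is at most $\sqrt{\Flog(\psi)}$ once $\delta_0$ is small enough.\qed

\end{document}
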